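# A short proof that the isometry group of the Urysohn space is a Lévy group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that the isometry group of the Urysohn space contains an increasing chain of finite subgroups that has dense union and exhibits concentration of measure. We give a short proof from the definition of the Urysohn space. The main step, enlarging a finite group of isometries so that it approximates one more isometry, is done by an explicit formula: points become truncated distance functions, and isometries become permutations of coordinates.

## 1. Introduction

The Urysohn space $(\mathbb U,d)$ is the complete separable metric space that contains an isometric copy of every separable metric space and has the following property [15].

**(U1)** Every isometry between finite subsets of $\mathbb U$ extends to an isometry of $\mathbb U$ onto itself.

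We also use this immediate consequence.

**(U2)** If $B\subset\mathbb U$ is finite and $Z$ is a finite metric space containing $B$ as a subspace, then there is an isometric embedding $Z\to\mathbb U$ that fixes $B$ pointwise.

Indeed, embed $Z$ anywhere, and move the copy of $B$ back by (U1).

The group $\operatorname{Iso}(\mathbb U)$ of surjective isometries is a Polish group in the topology of pointwise convergence. Pointwise convergence on any dense subset of $\mathbb U$ gives the same topology.

**Theorem** (Pestov [12]). *The group $\operatorname{Iso}(\mathbb U)$ is a Lévy group in the sense of Gromov and Milman [6], and the approximating subgroups can be chosen finite. That is, there are finite subgroups $G_1\le G_2\le\cdots$ with dense union, and a compatible right-invariant metric $\rho$, with the following property. If $\mu_n$ is the uniform probability measure on $G_n$, and the sets $A_n\subseteq G_n$ satisfy $\liminf\mu_n(A_n)>0$, then*
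$$\mu_n\{g\in G_n:\rho(g,A_n)<\varepsilon\}\longrightarrow 1\qquad\text{for every }\varepsilon>0 .$$

### Previous proofs

Pestov's argument alternates two steps. The first enlarges a finite isometric action so that it approximates a given isometry of $\mathbb U$. The second takes a large power of the action to obtain concentration, an idea of Glasner [5] and of Furstenberg and Weiss. The difficulty is in the first step, which by itself gives Vershik's theorem that $\operatorname{Iso}(\mathbb U)$ has a dense locally finite subgroup [16]. I know of three routes to the theorem.

1. **Residual finiteness.** Pestov [12] extends the action of a finite group $G$ to all of $\mathbb U$ by a theorem of Uspenskij. He then puts a maximal invariant metric on a free product $G*F_n*\mathbb Z$, and passes to a finite quotient using Gruenberg's theorem on free products of residually finite groups. Four lemmas on invariant pseudometrics control the quotient, and the actions must be kept free throughout. Alekseev and Thom [1] recently proved a related approximation theorem for all isometric actions of residually finite groups.

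2. **Exact extension of partial isometries.** Melleray and Tsankov [10, Theorem 4.6] state Pestov's scheme as a general criterion. For $\mathbb U$, its input is Solecki's theorem [14] that the partial isometries of a finite metric space extend to isometries of a larger finite space. Solecki deduced this from the Herwig–Lascar theorem [8]. Rosendal [13] carries out the first step using the Ribes–Zalesskiĭ property and Coulbois's theorem on free products. The most elementary proof of Solecki's theorem that I know is by Hubička, Konečný and Nešetřil [9], and it also extends group actions. It constructs an edge-labelled graph, removes its non-metric cycles by an induction on their length, and takes a shortest-path completion.

3. **Fraïssé limits.** Dai, Gao and Yañez [2] prove a more general theorem, for Urysohn spaces with restricted distances. They use the Fraïssé class of finite group actions on finite metric spaces (see [4]).

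### What is new

The contribution is the proof of Lemma 1, which carries out the whole first step by formula (1) below. It needs no free products, residual finiteness, amalgamation, or extension theorem for finite spaces. The given action need not be free, and it need not be extended to an action on $\mathbb U$ beforehand. No metric has to be constructed, since the new space is a finite cube with the maximum metric. The lemma extends the old action exactly and the new isometry approximately, which is all the theorem requires. It does not reprove the exact extension theorems of [9, 13, 14].

The formula combines classical devices: the Fréchet–Kuratowski embedding, coordinates indexed by a group, a slowly decreasing cutoff, and the completion of a partial permutation of a finite set, as in [7] and [8, §4.1]. To my knowledge this combination is new. The recursion and the use of powers in Section 4 are Pestov's. For concentration, a standard variance estimate suffices, and we include its proof. Sections 2–4 use none of the cited theorems.

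## 2. Adding one isometry

**Lemma 1.** *Let $X\subset\mathbb U$ be finite and nonempty, let $G$ be a group of isometries of $X$, let $f\in\operatorname{Iso}(\mathbb U)$, and let $\varepsilon>0$. Then there are a finite metric space $Y$ containing $B=X\cup f(X)$ as a subspace, an isometric action of $G$ on $Y$ extending its action on $X$, and $t\in\operatorname{Iso}(Y)$ such that*
$$d(tx,fx)\le\varepsilon\qquad\text{for all }x\in X.$$

*Proof.* By (U1), extend each $g\in G$ to some $\hat g\in\operatorname{Iso}(\mathbb U)$, with $\hat 1=\mathrm{id}$. The map $g\mapsto\hat g$ need not be a homomorphism. Put $f_g=\hat g f^{-1}\hat g^{-1}$.

**The cutoff.** Make $\mathbb U$ a graph by joining each point $s$ to the finitely many points $f_g^{\pm1}s$, $g\in G$. Let $\ell(s)\in\{0,1,\dots,\infty\}$ be the graph distance from $s$ to $B$. Fix a positive number $D\ge\operatorname{diam}B$, and put
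$$h(s)=\max\{0,\;D-\varepsilon\,\ell(s)\},\qquad S=\{s\in\mathbb U:h(s)>0\}.$$
Then $h=D$ on $B$, and $h$ changes by at most $\varepsilon$ along an edge. The set $S$ is finite, because $B$ is finite and all degrees are finite.

**The space.** For $x\in B$, define a vector $j(x)\in\mathbb R^{G\times S}$ by
$$j(x)(g,s)=\min\{d(\hat gx,s),\;h(s)\}.\tag{1}$$
Let $T$ be the finite set of all entries of these vectors, and let $Y=T^{G\times S}$ with the maximum metric. Every permutation of the coordinates is an isometry of $Y$.

Each coordinate of $j$ is $1$-Lipschitz. For $x,y\in B$, the entries of $j(x)$ and $j(y)$ at $(1,y)$ are $d(x,y)$ and $0$. So $j:B\to Y$ is an isometric embedding.

**The action.** Let $k\in G$ act on $Y$ by $(kv)(g,s)=v(gk,s)$. For $x\in X$ we have $\hat g(kx)=gkx=\widehat{gk}\,x$, so $j(kx)=k\,j(x)$.

**The isometry.** For each $g$, the restriction of $f_g$ to $\{s\in S:f_gs\in S\}$ is an injection into the finite set $S$. Extend it to a permutation $\sigma_g$ of $S$, and define $t\in\operatorname{Iso}(Y)$ by $(tv)(g,s)=v(g,\sigma_gs)$.

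Let $x\in X$ and $(g,s)\in G\times S$. The isometry $f_g$ sends $\hat gfx$ to $\hat gx$, so
$$
\begin{aligned}
j(fx)(g,s)&=\min\{d(\hat gx,f_gs),\;h(s)\},\\
(t\,j(x))(g,s)&=\min\{d(\hat gx,\sigma_gs),\;h(\sigma_gs)\}.
\end{aligned}
$$
These two numbers differ by at most $\varepsilon$:

- If $f_gs\in S$, then $\sigma_gs=f_gs$, and they differ by at most $|h(s)-h(f_gs)|\le\varepsilon$.
- If $f_gs\notin S$, then $s'=f_g^{-1}\sigma_gs$ is not in $S$ either. Otherwise $\sigma_gs'=f_gs'=\sigma_gs$, which gives $s'=s$ and $f_gs\in S$. Thus both $s$ and $\sigma_gs$ have a neighbour at which $h$ vanishes, and both numbers lie in $[0,\varepsilon]$.

Hence $d(t\,j(x),j(fx))\le\varepsilon$. Identifying $B$ with $j(B)$ finishes the proof. ∎

## 3. A variance estimate

The next lemma is standard. It is the simplest case of the martingale method; compare [3, 11].

**Lemma 2.** *Let $H$ be a finite nonempty set. Give $H^m$ the uniform probability measure $\mu$ and the metric $\delta(u,v)=\frac1m|\{i:u_i\ne v_i\}|$. Then for every nonempty $A\subseteq H^m$,*
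$$\mathbb E\,\delta(\cdot,A)\le\frac1{\sqrt{m\,\mu(A)}}.$$

*Proof.* Let $\varphi=\delta(\cdot,A)$, and let $\varphi_i$ be its average over the last $m-i$ coordinates, so that $\varphi_0=\mathbb E\varphi$ and $\varphi_m=\varphi$. Changing one coordinate changes $\varphi$ by at most $1/m$, so $|\varphi_i-\varphi_{i-1}|\le1/m$. The difference $\varphi_i-\varphi_{i-1}$ depends only on the first $i$ coordinates and has average zero over the $i$-th. These $m$ differences are therefore orthogonal, and $\operatorname{Var}\varphi\le1/m$. Since $\varphi$ vanishes on $A$, we have $\mu(A)(\mathbb E\varphi)^2\le\operatorname{Var}\varphi\le 1/m$. ∎

## 4. Proof of the theorem

Let $f_1,f_2,\dots$ list a countable dense subset of $\operatorname{Iso}(\mathbb U)$, with each element repeated infinitely often. Fix $x_0\in\mathbb U$. The points $x_n=f_nx_0$, $n\ge1$, are dense in $\mathbb U$, because $\operatorname{Iso}(\mathbb U)$ is transitive by (U1).

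**The groups.** We construct finite sets $X_n\subset\mathbb U$ and groups $G_n$ of isometries of $X_n$, starting from $X_0=\{x_0\}$ and $G_0=\{1\}$.

For $n\ge 1$, apply Lemma 1 to $X_{n-1}$, $G_{n-1}$, $f_n$ and $\varepsilon=1/n$, obtaining $Y_n$ and $t_n$. Choose a positive integer $m=m_n\ge(n\operatorname{diam}Y_n)^2$, and put
$$X_n=Y_n^{\,m}\quad\text{with}\quad d(y,z)=\frac1m\sum_{i=1}^m d(y_i,z_i),\qquad\qquad G_n=\operatorname{Iso}(Y_n)^m .$$
The group $G_n$ acts on $X_n$ coordinatewise, faithfully and by isometries. Identify $Y_n$ isometrically with the diagonal of $X_n$, and $\operatorname{Iso}(Y_n)$ with the diagonal of $G_n$. By (U2), we may place $X_n$ in $\mathbb U$ so that
$$X_{n-1}\cup f_n(X_{n-1})\subseteq Y_n\subseteq X_n\subset\mathbb U .$$
The action of $G_{n-1}$ on $Y_n$ extends a faithful action, so it gives inclusions $G_{n-1}\le\operatorname{Iso}(Y_n)\le G_n$. Under these inclusions, $G_{n-1}$ acts on $X_{n-1}$ as before.

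The actions are thus compatible, and $\bigcup G_n$ acts faithfully by isometries on $\bigcup X_n$. This set is dense in $\mathbb U$, since $x_n\in X_n$. As $\mathbb U$ is complete, the action extends uniquely to an isometric action on $\mathbb U$. So the $G_n$ form an increasing chain of finite subgroups of $\operatorname{Iso}(\mathbb U)$.

**Density.** We have $t_n\in G_n$, and $d(t_nx,f_nx)\le1/n$ for $x\in X_{n-1}$. Let $f$ be any term of our list. Along the infinitely many $n$ with $f_n=f$, the isometries $t_n$ converge to $f$ at every point of the dense set $\bigcup X_n$, and hence in $\operatorname{Iso}(\mathbb U)$. Therefore $\bigcup G_n$ is dense.

**Concentration.** The formula
$$\rho(g,k)=\sum_{i\ge1}2^{-i}\min\{1,\;d(g^{-1}x_i,k^{-1}x_i)\}$$
defines a right-invariant metric on $\operatorname{Iso}(\mathbb U)$. It is compatible with the topology, because the $x_i$ are dense and inversion is a homeomorphism.

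Let $g,k\in G_n=\operatorname{Iso}(Y_n)^m$ and $x\in X_n=Y_n^{\,m}$. The points $g^{-1}x$ and $k^{-1}x$ agree in every coordinate in which $g$ and $k$ agree, so their distance is at most $\operatorname{diam}(Y_n)\,\delta(g,k)$. Since $x_1,\dots,x_n\in X_n$, it follows that
$$\rho(g,k)\le\operatorname{diam}(Y_n)\,\delta(g,k)+2^{-n}.$$
By Markov's inequality, Lemma 2 and the choice of $m$, every nonempty $A\subseteq G_n$ satisfies
$$\mu_n\{g:\rho(g,A)\ge\varepsilon\}\;\le\;\frac{\mathbb E\,\rho(\cdot,A)}{\varepsilon}\;\le\;\frac1\varepsilon\left(\frac1{n\sqrt{\mu_n(A)}}+2^{-n}\right).\tag{2}$$
For $A=A_n$ with $\liminf\mu_n(A_n)>0$, the right side tends to $0$. ∎

## 5. Remarks

**Other metrics.** Any two compatible right-invariant metrics on a group are uniformly equivalent. So the same chain works for all of them.

**Gaussian bounds.** Pestov uses an exponential concentration inequality where we use Lemma 2, but nothing is lost. Let
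$$\alpha_n(\varepsilon)=\max_{\mu_n(A)\ge1/2}\mu_n\{g:\rho(g,A)\ge\varepsilon\}$$
be the concentration function of $G_n$. By (2), there are $n_1<n_2<\cdots$ with $\alpha_{n_r}(r^{-1/2})\le e^{-r}$. Then
$$\alpha_{n_r}(\varepsilon)\le e^{\,1-r\varepsilon^2}\qquad\text{for all }\varepsilon>0.$$
This is trivial for $\varepsilon\le r^{-1/2}$, follows from monotonicity for $r^{-1/2}\le\varepsilon\le1$, and holds for $\varepsilon>1$ because $\rho\le1$. So the subchain $(G_{n_r})$, which has the same union, is a normal Lévy family.

**The Urysohn sphere.** The proof also applies to the Urysohn space of diameter $1$. Take $D=1$ in Lemma 1. Then $T\subseteq[0,1]$, so every space constructed has diameter at most $1$.

## References

1. V. Alekseev and A. Thom, *On finite local approximations of isometric actions of residually finite groups*, arXiv:2512.14147.
2. W. Dai, S. Gao and V. H. Yañez, *Isometry groups and countable groups with the Lévy property*, arXiv:2510.18919.
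3. B. Efron and C. Stein, *The jackknife estimate of variance*, Ann. Statist. 9 (1981), 586–596.
4. M. Etedadialiabadi, S. Gao, F. Le Maître and J. Melleray, *Dense locally finite subgroups of automorphism groups of ultraextensive spaces*, arXiv:2004.14138.
5. E. Glasner, *On minimal actions of Polish groups*, Topology Appl. 85 (1998), 119–125.
6. M. Gromov and V. D. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105 (1983), 843–854.
7. M. Hall, *Coset representations in free groups*, Trans. Amer. Math. Soc. 67 (1949), 421–432.
8. B. Herwig and D. Lascar, *Extending partial automorphisms and the profinite topology on free groups*, Trans. Amer. Math. Soc. 352 (2000), 1985–2021.
9. J. Hubička, M. Konečný and J. Nešetřil, *A combinatorial proof of the extension property for partial isometries*, Comment. Math. Univ. Carolin. 60 (2019), 39–47.
10. J. Melleray and T. Tsankov, *Extremely amenable groups via continuous logic*, arXiv:1404.4590.
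11. V. D. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, Springer, 1986.
12. V. Pestov, *The isometry group of the Urysohn space as a Lévy group*, Topology Appl. 154 (2007), 2173–2184; arXiv:math/0509402.
13. C. Rosendal, *Finitely approximable groups and actions. Part I: The Ribes–Zalesskiĭ property*, J. Symbolic Logic 76 (2011), 1297–1306.
14. S. Solecki, *Extending partial isometries*, Israel J. Math. 150 (2005), 315–331.
15. P. Urysohn, *Sur un espace métrique universel*, Bull. Sci. Math. 51 (1927), 43–64 and 74–90.
16. A. M. Vershik, *Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space*, Topology Appl. 155 (2008), 1618–1626.
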